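\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,array}
\usepackage{microtype,xcolor}
\usepackage[colorlinks=true,linkcolor=blue!55!black,citecolor=blue!55!black,urlcolor=blue!55!black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\allowdisplaybreaks[2]

\title{Proof of the unimodality and log-concavity conjectures
for the Nekrasov--Okounkov polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q_n(z)$ be the $n$th Nekrasov--Okounkov polynomial.
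Amdeberhan conjectured that $Q_n(z)$ is unimodal for every $n$,
and Heim and Neuhauser conjectured that it is log-concave.
Hong and Zhang obtained log-concavity for an initial segment of the
coefficients, and Zhang later obtained unimodality for sufficiently
large $n$. We show that for $n\ge1000$ all zeros of $Q_n(z)$ satisfy
$|\arg(-z)|<\pi/3$. Together with the computation of Heim and Neuhauser
for $n\le1000$, this settles both conjectures for every $n$.
We also locate the zeros of the D'Arcais polynomials in the right
half-plane, and answer a question of Charlton, Heim, Neuhauser,
Stumpenhusen and Tr\"oger about them.
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.}
05A17, 05A20, 11P82, 30C15.

\smallskip
\noindent\textbf{Keywords.}
Hook lengths; Nekrasov--Okounkov polynomials; D'Arcais polynomials;
log-concavity; zero-free regions.

\setcounter{tocdepth}{1}
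\tableofcontents

\section{Introduction}

Hook lengths link integer partitions to the powers of the Dedekind eta
function. The \emph{hook length} $h(u)$ of a cell $u$ in the Young diagram
of a partition $\lambda$ counts $u$ itself, the cells to its right in the
same row, and the cells below it in the same column.
The \emph{Nekrasov--Okounkov polynomials} are
\[
Q_n(z)=\sum_{\lambda\vdash n}\prod_{u\in\lambda}
\left(1+\frac{z}{h(u)^2}\right)=\sum_{k=0}^{n}A(k,n)z^k .
\]
Their coefficients $A(0,n),\dots,A(n,n)$ are positive.
The \emph{D'Arcais polynomials}~\cite{DA} are given by
\[
\sum_{n\ge0}P_n(x)q^n=\prod_{m\ge1}(1-q^m)^{-x}.
\]
For instance, $P_n(1)$ is the partition number $p(n)$, and $P_n(-24)$ is
the value of Ramanujan's tau function at $n+1$.
The hook length formula of Nekrasov and Okounkov~\cite{NO}
(see also Han~\cite{Han}) states that
\begin{equation}\label{eq:NO}
Q_n(z)=P_n(z+1).
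\end{equation}

A polynomial with positive coefficients $c_0,\dots,c_n$ is \emph{unimodal}
if these coefficients first weakly increase and then weakly decrease.
It is \emph{log-concave} if $c_k^2\ge c_{k-1}c_{k+1}$ for $0<k<n$.
Real-rootedness implies log-concavity, which in turn implies unimodality.
Amdeberhan~\cite{Am} predicted that the zeros of $Q_n(z)$ are real and
negative, but Heim and Neuhauser~\cite{HN19} showed that $Q_{10}(z)$ has
non-real zeros. The two conjectures below remained open.

\begin{conjecture}[Amdeberhan~\cite{Am}; see \cite{HN19}, Conjecture~3]
\label{conj:uni}
The polynomial $Q_n(z)$ is unimodal for every $n\ge1$.
\end{conjecture}

\begin{conjecture}[Heim and Neuhauser; see \cite{HN21,HZ}]\label{conj:lc}
The polynomial $Q_n(z)$ is log-concave for every $n\ge1$.
\end{conjecture}

Hong and Zhang~\cite{HZ} proved that, for large $n$, the sequence
$(A(k,n))_k$ is log-concave for $k\ll n^{1/6}/\log n$ and decreasing for
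$k\gg\sqrt n\log n$. Zhang~\cite{Zhang} then used the method of Odlyzko
and Richmond~\cite{OR} to prove Conjecture~\ref{conj:uni} for all
sufficiently large $n$. Heim and Neuhauser~\cite{HN21} observed that
Conjecture~\ref{conj:lc} would follow from the log-concavity of $P_n(x)$,
and Abdesselam~\cite{Ab} confirmed the latter asymptotically for indices
of order $\sqrt n$. However, Starr~\cite{Starr} found that $P_n(x)$ fails
to be log-concave for infinitely many $n$; see also~\cite{CHS}.

Less is known about the zeros. Heim and Neuhauser proved that the zeros of
$P_n(x)$ have modulus $O(n)$~\cite{HN24}, and that the zero of largest
modulus is real and simple~\cite{HN26}. They had also
conjectured~\cite{HN19} that $P_n(x)/x$ is a \emph{Hurwitz polynomial},
meaning that all its zeros have negative real part.
Charlton, Heim, Neuhauser, Stumpenhusen and Tr\"oger~\cite{CHNST} report
that this is true for $n\le1000$, but they proved that $P_n(x)$ has a zero
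with positive real part for a positive proportion of all $n$.
They asked for quantitative information on the number and location of such
zeros, and whether infinitely many distinct complex numbers occur among them.

Our first result is an explicit zero-free region.

\begin{theorem}\label{thm:zerofree}
Let $n\ge1000$. Then $P_n(x)\ne0$ for every complex number $x$ with
\begin{equation}\label{eq:region}
|\arg x|\le\frac{2\pi}3
\qquad\text{and}\qquad
|x|+\Re x\ge\frac{31(\log n)^2}{n}.
\end{equation}
\end{theorem}

It leads to the main theorem, which contains
Conjectures~\ref{conj:uni} and~\ref{conj:lc}.

\begin{theorem}\label{thm:main}
For $n\ge1000$, every zero of $Q_n(z)$ satisfies $|\arg(-z)|<\pi/3$.
For all integers $n\ge2$ and $0<k<n$, we have
\begin{equation}\label{eq:strict}
A(k,n)^2>A(k-1,n)A(k+1,n).
\end{equation}
\end{theorem}

Theorem~\ref{thm:zerofree} also applies to the questions
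from~\cite{CHNST} quoted above.

\begin{corollary}\label{cor:right}
For $n\ge1000$, the polynomial $P_n(x)/x$ has at most $25\log n$ zeros with
$\Re x\ge0$, and each of them has modulus less than $31(\log n)^2/n$.
The zeros with positive real part of all the polynomials $P_n(x)$ form an
infinite bounded set whose only accumulation point is $0$.
\end{corollary}

Our use of a smooth approximation follows the proof by Mao, Shi and Zhu~\cite{MSZ} of the
log-concavity of partition ranks and cranks. They replace $p(n)$ by the
smooth function coming from the leading modular term, and continue it to
complex arguments so that an alternating sum becomes an integral.
They then bound the logarithmic curvature of this smooth model explicitly,
and check that the error of the replacement is smaller than the curvature.
We apply the saddle-point method to $P_n(x)$, which is an oscillating sum when $x$
is complex, with two refinements.

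First, the exponent $x$ is unbounded and multiplies the error. We therefore
approximate the phase of Cauchy's integral, and make the approximation
tangent at the saddle point. The error then vanishes to second order and
can be compared with the curvature uniformly in $x$.
Second, the normalized integral is a holomorphic function of the saddle
point, so the minimum principle confines the delicate estimates to the
boundary of a region. The saddle-point method itself is classical, and
asymptotics with a complex parameter were applied to the zeros of other
partition polynomials by Boyer and Goh~\cite{BG}. The passage from a sector
of zeros to log-concavity is also classical; see Stanley~\cite{Stanley}.

Heim and Neuhauser~\cite[Section~4]{HN19} verified by computer that
\begin{equation}\label{eq:finite}
\Bigl(A(k,n)\big/\tbinom nk\Bigr)_{0\le k\le n}
\ \text{ is log-concave for }1\le n\le1000.
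\end{equation}
This gives \eqref{eq:strict} for $n\le1000$, and it is the only machine
computation on which we rely. The decimal inequalities below are
evaluations of elementary expressions and can be checked with a calculator.
Section~\ref{sec:prelim} attaches an integral $I_n(a)$ to a saddle point
$a=t+ib$, constructs the smooth approximation, and gives a criterion for
$\Re I_n(a)>0$. Sections~\ref{sec:large} and~\ref{sec:small} prove this
inequality for $t\ge2$ and for $4.8(\log n)/n\le t\le2$, respectively,
in suitable ranges of $b$. The three results above are deduced in
Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

We put $c=\pi^2/6$ and write $\sigma(m)$ for the sum of the divisors of $m$.
Logarithms, square roots and $\arg$ take their principal values.
For $\Re s>0$, let
\begin{equation}\label{eq:f}
f(s)=\sum_{m\ge1}\frac{\sigma(m)}m e^{-ms}
=\sum_{m\ge1}\frac1{m(e^{ms}-1)},
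\qquad
S(s)=-f'(s)=\sum_{m\ge1}\sigma(m)e^{-ms}.
\end{equation}
Then $\sum_nP_n(x)e^{-ns}=e^{xf(s)}$.
By \eqref{eq:f}, we have $|f^{(j)}(s)|\le|f^{(j)}(\Re s)|$ for $j\ge0$.
For real $\tau>0$, the functions $|f^{(j)}(\tau)|$ and $\tau f(\tau)$ are
decreasing, and $\tau f(\tau)\le c$. Since $\sigma(m)\le m(m+1)/2$,
\begin{equation}\label{eq:f-upper}
f(\tau)\le\frac12\left(\frac1{(1-e^{-\tau})^2}-1\right)\quad(\tau>0),
\qquad
f(\tau)\le S(\tau)\le1.001e^{-\tau}\quad(\tau\ge11).
\end{equation}
Numerical bounds for $f$ on the real axis will come from \eqref{eq:f-upper}.

Fix $a=t+ib$ with $t>0$ and $S(a)\ne0$, and write
$S(a)=|S(a)|e^{-i\alpha}$ with $\alpha$ real. For real $y$, we use the notation
\begin{equation}\label{eq:H}
s=t+iy,\qquad
\nu=\frac{|y-b|}{|s|}=\left|1-\frac as\right|,\qquad
H(y)=\frac{f(s)-f(a)}{S(a)}+s-a.
\end{equation}
Cauchy's formula gives
\begin{equation}\label{eq:I}
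I_n(a):=\int_{-\pi}^{\pi}e^{nH(y)}\dd y
=2\pi P_n\!\left(\frac n{S(a)}\right)
\exp\!\left(-\frac{nf(a)}{S(a)}-na\right).
\end{equation}
Hence $I_n(a)$ is holomorphic wherever $S(a)\neq0$, and
$I_n(\overline a)=\overline{I_n(a)}$.
If $\Re I_n(a)>0$, then $P_n(x)$ does not vanish at $x=n/S(a)$.

\subsection{A smooth approximation for the phase}

Write $\tilde s=4\pi^2/s$ and $\tilde a=4\pi^2/a$.
The transformation law of the eta function \cite[Theorem~3.1]{Apostol} reads
\begin{equation}\label{eq:modular}
f(s)=\frac cs+\frac12\log\frac s{2\pi}-\frac s{24}+f(\tilde s).
\end{equation}
Differentiating it, we get
\begin{equation}\label{eq:N}
N(a):=24a^2S(a)=a^2-12a+4\pi^2-96\pi^2S(\tilde a).
\end{equation}
Note that $\Re\tilde s=4\pi^2t/|s|^2$. If $\nu\le v<1$, then
$|a/s|\ge1-v$, and so
\begin{equation}\label{eq:near}
|s|\le\frac{|a|}{1-v},\qquad
\Re\tilde s\ge(1-v)^2\,\Re\tilde a.
\end{equation}

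Our smooth approximation for $H(y)$ is the elementary function
\begin{equation}\label{eq:model}
\HH(y)=-\frac{(y-b)^2}s+\frac{G(y)}{S(a)},
\qquad
G(y)=\frac12\left(\log\frac sa-1+\frac as\right)-\frac{(s-a)^2}{24s}.
\end{equation}
The term $-(y-b)^2/s$ has real part $-t\nu^2$ and modulus $|s|\nu^2$.
It supplies the curvature with which all errors will be compared.

\begin{lemma}\label{lem:model}
We have
\begin{equation}\label{eq:R}
H(y)-\HH(y)=\frac{R(y)}{S(a)},\qquad
R(y)=f(\tilde s)-f(\tilde a)-f'(\tilde a)(\tilde s-\tilde a).
\end{equation}
Moreover, $G(b)=0$,
\begin{equation}\label{eq:Gprime}
G'(y)=-(y-b)\frac{12-s-a}{24s^2},
\end{equation}
and
\begin{equation}\label{eq:Gmu}
G(y)=\left(1-\frac as\right)^2\left(\frac\mu2-\frac s{24}\right),
\qquad\text{where}\quad
\mu=\int_0^1\frac{u\dd u}{1-u(1-a/s)}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:modular},
\[
f(1/w)=cw-\frac12\log(2\pi w)-\frac1{24w}+f(4\pi^2w).
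\]
From each term subtract its linear Taylor polynomial at $w=1/a$, and then
put $w=1/s$. The derivative of the left side at $1/a$ is $a^2S(a)$, so
\[
f(s)-f(a)-a^2S(a)\left(\frac1s-\frac1a\right)=G(y)+R(y).
\]
Since $a^2(1/s-1/a)+s-a=(s-a)^2/s=-(y-b)^2/s$, this is \eqref{eq:R}.
Formula \eqref{eq:Gprime} follows by differentiation.
For \eqref{eq:Gmu}, take $\zeta=1-a/s$ in the identity
\[
-\log(1-\zeta)-\zeta=\zeta^2\int_0^1\frac{u\dd u}{1-u\zeta},
\]
which holds for $\zeta\notin[1,\infty)$.
\end{proof}

\subsection{The error of the approximation}

Far from the saddle point, absolute values are too wasteful and we need a
one-sided estimate. Set
\[
\gamma=\max\left\{\cos^2\frac\alpha2,\ \frac14\right\}.
\]

\begin{lemma}\label{lem:circle}
If $\Re\zeta=\tau>0$, then
\[
\Re\frac{e^{i\alpha}}{e^\zeta-1}
\le\frac{e^\tau+\cos\alpha}{e^{2\tau}-1}\le\frac{3\gamma}{2\tau}.
\]
\end{lemma}

\begin{proof}
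The point $1/(e^\zeta-1)$ lies on the circle with centre $1/(e^{2\tau}-1)$
and radius $e^\tau/(e^{2\tau}-1)$. This gives the first inequality.
Since $\cos\alpha\le2\gamma-1$ and $4\gamma\ge1$, we have
\[
e^\tau+\cos\alpha\le(e^\tau-1)+2\gamma\le\gamma(4e^\tau-2).
\]
It remains to note that
\[
3(e^{2\tau}-1)-2\tau(4e^\tau-2)
=4\tau+\sum_{j\ge1}\frac{3\cdot2^j-8j}{j!}\tau^j
\ge\frac{2\tau}3(3-3\tau+\tau^3)>0.\qedhere
\]
\end{proof}

For $\tau_0>\tau_1>0$, define
\[
\varepsilon(\tau_0,\tau_1)=\frac{102\,\tau_0f(\tau_1)}{(\tau_0-\tau_1)^2}.
\]

\begin{lemma}\label{lem:error}
Suppose that $|a|\le2t$, $\Re\tilde a\ge11.3$ and $t^2|S(a)|\ge0.39$.
If $\Re\tilde a\ge\tau_0$ and $\Re\tilde s\ge\tau_1$, where
$\tau_0>\tau_1>0$, then
\begin{equation}\label{eq:error-near}
|H(y)-\HH(y)|\le\varepsilon(\tau_0,\tau_1)\,t\nu^2.
\end{equation}
For every real $y$, with $\tau=\Re\tilde s$, we have
\begin{equation}\label{eq:error-far}
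\Re\bigl(H(y)-\HH(y)\bigr)\le\frac1{|S(a)|}
\left(\min\left\{f(\tau),\frac{3c\gamma}{2\tau}\right\}+0.0006\right).
\end{equation}
\end{lemma}

\begin{proof}
Put $\tau_a=\Re\tilde a$. Then
$|\tilde s-\tilde a|^2=|\tilde a|^2\nu^2=4\pi^2\tau_a\nu^2/t$.
Taylor's formula and the monotonicity of $f''$ on the real axis give
\[
|R(y)|\le|\tilde s-\tilde a|^2
\int_0^1(1-u)f''\bigl((1-u)\tau_a+u\tau_1\bigr)\dd u.
\]
The integral equals
\[
\frac{f(\tau_1)-f(\tau_a)-S(\tau_a)(\tau_a-\tau_1)}{(\tau_a-\tau_1)^2}
\le\frac{f(\tau_1)}{(\tau_a-\tau_1)^2}.
\]
Now \eqref{eq:error-near} follows, because $\tau_a/(\tau_a-\tau_1)^2$
decreases with $\tau_a$ and $4\pi^2/0.39<102$.

The points $\tilde s$ and $\tilde a$ lie on a circle of diameter
$4\pi^2/t$, and $4\pi^2/t\le4\tau_a$ since $|a|\le2t$.
By \eqref{eq:f-upper},
\[
|R(y)-f(\tilde s)|\le1.001(1+4\tau_a)e^{-\tau_a}<0.0006.
\]
Finally, $\Re(e^{i\alpha}f(\tilde s))$ is at most $f(\tau)$.
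It is also at most $3c\gamma/(2\tau)$, by Lemma~\ref{lem:circle} applied to
each term of the second series in \eqref{eq:f}.
This proves \eqref{eq:error-far}.
\end{proof}

\subsection{A criterion for positivity}

For $n\ge1000$, let
\[
t_n=\frac{4.8\log n}{n},\qquad\text{so that}\qquad
nt_n>33\quad\text{and}\quad t_n<\frac1{30}.
\]

\begin{lemma}\label{lem:criterion}
Let $n\ge1000$, $t\ge t_n$ and $|a|\le2.64$.
Suppose that, for $-\pi\le y\le\pi$,
\begin{align}
|H(y)|&\le\tfrac52\,t\nu^2\qquad\text{whenever }nt\nu^2\le\pi/5,
\label{eq:C1}\\
\Re H(y)&\le-\min\{0.85\,t\nu^2,\ 0.28\,t,\ 0.01\}.\label{eq:C2}
\end{align}
Then $\Re I_n(a)>0$.
\end{lemma}

\begin{proof}
Put $T=nt>33$. For $0\le v<1$, solving a quadratic inequality shows that
$\{y\in\mathbb R:\nu\le v\}$ is an interval of length
\[
\ell(v)=\frac{2v\sqrt{|a|^2-v^2t^2}}{1-v^2}\ge2|a|v.
\]
For $v^2\le1/3$, we also have
\begin{equation}\label{eq:ell}
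\ell'(v)\le2|a|\frac{1+v^2}{(1-v^2)^2}\le2|a|e^{3.3v^2}.
\end{equation}
The last step holds because the logarithm of the fraction is convex in
$v^2$, and equals $0$ and $\log3<1.1$ at the two endpoints.

Let $J$ be the interval on which $T\nu^2\le\pi/5$.
On $J$ we have $\nu<0.138$, so $|s|<\pi$ by \eqref{eq:near}.
Thus $J\subset[-\pi,\pi]$. By \eqref{eq:C1} and \eqref{eq:C2},
the number $Z=nH(y)$ satisfies $|Z|\le\pi/2$ and $\Re Z\le0$ on $J$.
These inequalities give $\Re e^Z\ge0$ and $|e^Z-1|\le|Z|$. Hence
\begin{equation}\label{eq:positive-part}
\Re\int_Je^{nH(y)}\dd y
\ge\int_J\max\{0,1-\tfrac52T\nu^2\}\dd y
=\int_0^{\sqrt{2/(5T)}}5Tv\,\ell(v)\dd v
>0.421\,\frac{2|a|}{\sqrt T}.
\end{equation}

Let $\theta=\max\{e^{-0.28T},e^{-n/100}\}$.
By \eqref{eq:C2}, the modulus of the integrand is at most $\theta$ if
$\nu^2>1/3$, and at most $\theta+e^{-0.85T\nu^2}$ otherwise.
Using \eqref{eq:ell} and $0.85T-3.3>0.75T$, we obtain
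\begin{align}\label{eq:negative-part}
\int_{[-\pi,\pi]\setminus J}|e^{nH(y)}|\dd y
&\le2\pi\theta+\frac{2|a|}{\sqrt T}\cdot\frac2{\sqrt3}
\int_{u_0}^\infty e^{-u^2}\dd u
<2\pi\theta+0.356\,\frac{2|a|}{\sqrt T}.
\end{align}
Here $u_0=\sqrt{0.15\pi}$, and the last integral was bounded by
$\sqrt\pi/2-u_0+u_0^3/3$.

For $n\ge1000$, we have
$2\pi\theta\le2\pi\max\{n^{-1.344},e^{-n/100}\}<0.6/n$, whereas
$2|a|/\sqrt T\ge2\sqrt T/n>11.4/n$.
Subtracting \eqref{eq:negative-part} from \eqref{eq:positive-part} gives
\[
\Re I_n(a)>\frac{0.065\cdot11.4-0.6}{n}>0.\qedhere
\]
\end{proof}

\section{The case $n\ge1000$ and $t\ge2$}\label{sec:large}

In this range the series \eqref{eq:f} converge quickly, and we can work with
them directly. Let $q=e^{-a}$, $r=|q|\le e^{-2}$ and $L=-S'(a)/S(a)$.

\begin{lemma}\label{lem:series}
If $t\ge2$ and $|b|\le2\pi/3$, then
\begin{equation}\label{eq:series}
\left|\frac{S(a)}q-1-3q\right|\le0.7r,\qquad
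|S(a)|>0.77r,\qquad \Re L>0.73,\qquad |L|<1.47.
\end{equation}
\end{lemma}

\begin{proof}
We use the values $\sigma(m)=1,3,4,7,6,12$ for $m\le6$, and
$\sigma(m)\le m(m+1)/2$ for $m\ge7$. They give
\begin{equation}\label{eq:sums}
\begin{gathered}
\sum_{m\ge3}\sigma(m)r^{m-2}<0.7,\qquad
\sum_{m\ge2}\bigl|(m-1)\sigma(m)-3\sigma(m-1)\bigr|r^{m-1}<0.045,\\
\sum_{m\ge2}(m-1)\sigma(m)r^{m-1}<0.62,\qquad
\sum_{m\ge1}m^2\sigma(m)r^{m-1}<3.65.
\end{gathered}
\end{equation}
The first sum yields the first inequality in \eqref{eq:series}.
Since $\Re q\ge-r/2$, we have $|1+3q|^2\ge1-3r+9r^2\ge3/4$.
Thus $|S(a)|/r\ge\sqrt3/2-0.7e^{-2}>0.77$. Finally,
\[
(L-1-3q)S(a)=\sum_{m\ge2}\bigl((m-1)\sigma(m)-3\sigma(m-1)\bigr)q^m.
\]
So $|L-1-3q|<0.06$, which gives both bounds for $L$.
\end{proof}

\begin{theorem}\label{thm:large}
If $n\ge1000$, $t\ge2$ and $|b|\le2\pi/3$, then $\Re I_n(a)>0$.
\end{theorem}

\begin{proof}
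Put $\eta=y-b$. Since $e^{nH(y)}$ has period $2\pi$, we may integrate over
$|\eta|\le\pi$. We estimate $H$ on two ranges and then compare $I_n(a)$ with
a Gaussian integral.

\medskip\noindent
\textbf{Step 1: the range $|\eta|\le1/5$.}
By \eqref{eq:f} and \eqref{eq:H},
\[
H(y)=\frac1{S(a)}\sum_{m\ge1}\frac{\sigma(m)}mq^m
\bigl(e^{-im\eta}-1+im\eta\bigr).
\]
For real $u$, we have $|e^{-iu}-1+iu+u^2/2|\le|u|^3/6$.
Hence \eqref{eq:series} and \eqref{eq:sums} give
$|H(y)+L\eta^2/2|\le0.8|\eta|^3$.
For $|\eta|\le1/5$, both $H(y)$ and $-L\eta^2/2$ therefore have real part
at most $-\eta^2/5$. It follows that
\begin{equation}\label{eq:large-near}
\int_{|\eta|\le1/5}\bigl|e^{nH(y)}-e^{-nL\eta^2/2}\bigr|\dd\eta
\le0.8n\int_{-\infty}^{\infty}|\eta|^3e^{-n\eta^2/5}\dd\eta=\frac{20}n.
\end{equation}

\medskip\noindent
\textbf{Step 2: the range $1/5\le|\eta|\le\pi$.}
With $\omega=e^{-i\eta}$, we can also write
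\[
H(y)=\omega-1+i\eta+\frac1{S(a)}\sum_{m\ge2}\frac{\sigma(m)}mq^m
\bigl(\omega^m-1-m(\omega-1)\bigr).
\]
Here $|\omega^m-1-m(\omega-1)|\le\binom m2|\omega-1|^2=m(m-1)(1-\cos\eta)$.
By \eqref{eq:series} and \eqref{eq:sums},
\[
\Re H(y)\le-\left(1-\frac{0.62}{0.77}\right)(1-\cos\eta)\le-0.018|\eta|,
\]
since $1-\cos\eta\ge\eta^2/2-\eta^4/24\ge0.099|\eta|$ in this range.

\medskip\noindent
\textbf{Step 3: comparison with the Gaussian integral.}
The bound $-0.018|\eta|$ also holds for $\Re(-L\eta^2/2)$ when
$|\eta|\ge1/5$. Together with \eqref{eq:large-near}, this gives
\[
\left|I_n(a)-\sqrt{\frac{2\pi}{nL}}\right|
\le\frac{20}n+4\int_{1/5}^\infty e^{-0.018n\eta}\dd\eta
<\frac{27}n<\frac1{\sqrt n}.
\]
On the other hand, $\Re L>0$ and $|L|<1.47$ imply
$\Re\sqrt{2\pi/(nL)}\ge\sqrt{\pi/(1.47n)}>1/\sqrt n$.
\end{proof}

\section{The case $n\ge1000$ and $t_n\le t\le2$}\label{sec:small}

We bound the range of $b$ by a circular arc along which $\alpha$ is slightly
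larger than $2\pi/3$. We verify the hypotheses of Lemma~\ref{lem:criterion}
first for small $t$ and then on this arc. The minimum principle takes care
of the remaining points.

\subsection{The boundary arc}

For $0\le t\le2$, define
\[
\beta(t)=\sqrt{4+4\sqrt3\,t-t^2}-2,
\qquad\text{so that}\qquad
t^2+\beta(t)^2=4\bigl(\sqrt3\,t-\beta(t)\bigr).
\]
This function is increasing and concave, with $\beta(0)=0$,
$\beta'(0)=\sqrt3$ and $\beta(2)=1.7224\ldots$.
Thus $\beta(t)/t$ decreases from $\sqrt3$ to $0.8612\ldots$, and
\[
\tau_*(t)=\frac{4\pi^2t}{t^2+\beta(t)^2}=\frac{\pi^2}{\sqrt3-\beta(t)/t}
\]
is decreasing, with $\tau_*(2)>11.33$.

\begin{lemma}\label{lem:region}
If $0<t\le2$ and $|b|\le\beta(t)$, then
\begin{gather}
|a|\le\min\{2t,\,2.64\},\qquad \Re\tilde a\ge\tau_*(t)>11.33,
\label{eq:region-a}\\
|N(a)-(a^2-12a+4\pi^2)|<0.012,\qquad \Re N(a)>16.\label{eq:region-N}
\end{gather}
In particular, $S(a)\ne0$.
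\end{lemma}

\begin{proof}
The bounds \eqref{eq:region-a} follow from the properties of $\beta$ just
listed. By \eqref{eq:f-upper}, we have $96\pi^2|S(\tilde a)|<0.012$.
Hence \eqref{eq:N} gives the first bound in \eqref{eq:region-N}, and
\[
\Re N(a)\ge(6-t)^2+(4\pi^2-36)-\beta(2)^2-0.012>16.\qedhere
\]
\end{proof}

In the region of Lemma~\ref{lem:region}, we always take
\begin{equation}\label{eq:alpha}
\alpha=2\arg a-\arg N(a).
\end{equation}
This choice is continuous in $a$ and vanishes when $b=0$.

\begin{lemma}\label{lem:arc}
If $0<t\le2$ and $b=\beta(t)$, then
\begin{gather}
\frac{2\pi}3<\alpha<\frac{2\pi}3+\frac1{40},\qquad
0.39\le t^2|S(a)|\le0.55,\label{eq:arc}\\
|a|+\frac{|6-a|}{24|S(a)|}\le2.12\,t.\label{eq:arc-size}
\end{gather}
\end{lemma}

\begin{proof}
Put $w=1/a$. The equation of the arc becomes $\sqrt3\,\Re w+\Im w=1/4$, so
\[
w=w_0+\rho e^{-\pi i/3},\qquad w_0=\frac1{4\sqrt3},
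\]
for some real $\rho$. Since $\Re\tilde a=4\pi^2(w_0+\rho/2)>11.33$, we have
$\rho>0.285$. Let $\xi=w_0/\rho$, so that $0<\xi<0.507$.
From $|w|^2=\rho^2(1+\xi+\xi^2)$ and $t=\Re w/|w|^2$, we get
\begin{equation}\label{eq:xi}
\frac12\le t\rho=\frac{\xi+1/2}{1+\xi+\xi^2}\le\frac1{\sqrt3},
\qquad
\frac{|a|}t=\frac{\sqrt{1+\xi+\xi^2}}{\xi+1/2}
\le\frac{1+0.65\xi}{\xi+1/2}.
\end{equation}

By \eqref{eq:N}, we have
$S(a)/c=w^2-w/(2c)+1/(4\pi^2)-24w^2S(\tilde a)$. Therefore
\[
Z:=\frac{e^{2\pi i/3}S(a)}{c\rho^2}
=1-\frac{d_1}\rho e^{\pi i/3}+\frac{d_0}{\rho^2}e^{2\pi i/3}+\theta,
\]
where
\[
d_1=\frac1{2c}-2w_0=0.015288\ldots,\qquad
d_0=w_0^2-\frac{w_0}{2c}+\frac1{4\pi^2}=0.002290\ldots,
\]
and $|\theta|\le43e^{-\Re\tilde a}$.
The product $\rho e^{-\Re\tilde a}$ decreases with $\rho$ for
$\rho\ge0.285$, so $|\theta|<0.0002/\rho$.
Using $1/\rho<3.51$, we find that $0.958<\Re Z<1$ and
\[
0<\frac1\rho\left(\frac{\sqrt3}2(d_1-3.51d_0)-0.0002\right)
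\le-\Im Z\le\frac{\sqrt3}2\cdot\frac{d_1^2}{4d_0}+0.00071<0.023.
\]
Hence $0<-\arg Z<1/40$ and $0.958<|Z|<1.001$.
Now $\alpha\equiv2\pi/3-\arg Z\pmod{2\pi}$, and
$-\pi/2<\alpha<7\pi/6$ by \eqref{eq:alpha}.
This gives the bounds for $\alpha$.
The bounds for $t^2|S(a)|=c(t\rho)^2|Z|$ follow from \eqref{eq:xi}.

Finally, $0<1/6-w_0<\rho$ implies $|w-1/6|\le\rho$, and so
$|6-a|\le6|a|\rho$. By \eqref{eq:xi}, the left side of \eqref{eq:arc-size}
is at most
\[
|a|\left(1+\frac1{4\cdot0.958\,c\rho}\right)\le|a|(1+1.1\xi)
\le t\,\frac{1+1.75\xi+0.715\xi^2}{\xi+1/2}\le2.12\,t.\qedhere
\]
\end{proof}

\subsection{Estimates for $t\le1/20$}

\begin{proposition}\label{prop:tiny}
Let $n\ge1000$, $t_n\le t\le1/20$ and $0\le b\le\beta(t)$.
Then \eqref{eq:C1} and \eqref{eq:C2} hold for $-\pi\le y\le\pi$.
\end{proposition}

\begin{proof}
By \eqref{eq:region-N}, we have $\Re N(a)>38.8$ and $-1.1<\Im N(a)<0.012$.
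Thus
\begin{equation}\label{eq:tiny-S}
\frac1{|S(a)|}\le0.62|a|^2\le2.48t^2\le0.124t,
\end{equation}
and Lemma~\ref{lem:error} applies.
By \eqref{eq:alpha}, we also have $\arg a-0.0002\le\alpha/2\le\pi/2$.
Since $\cos(\arg a)=t/|a|\ge1/2$, it follows that
\begin{equation}\label{eq:tiny-gamma}
\gamma\le1.001\,t^2/|a|^2.
\end{equation}
We treat $|s|\le10t$ and $|s|\ge10t$ separately.

\medskip\noindent
\textbf{Step 1: the range $|s|\le10t$.}
Here $\Re\tilde a\ge\pi^2/t>197$ and $\Re\tilde s\ge\pi^2/(25t)>7.8$, and
$\varepsilon(197,7.8)<0.001$.
By \eqref{eq:Gmu}, \eqref{eq:error-near} and \eqref{eq:tiny-S},
\begin{equation}\label{eq:tiny-near}
\left|H(y)+\frac{(y-b)^2}s\right|
\le\left(0.124\Bigl(\frac{|\mu|}2+\frac1{48}\Bigr)+0.001\right)t\nu^2.
\end{equation}

Suppose first that $\nu\le3/4$. By \eqref{eq:near}, this already forces
$|s|\le8t$. We have $|\mu|\le\int_0^1u(1-3u/4)^{-1}\dd u<1.14$, so the right
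side of \eqref{eq:tiny-near} is at most $0.08t\nu^2$.
Hence $\Re H(y)\le-0.92t\nu^2$.
If $nt\nu^2\le\pi/5$, then $\nu<0.138$ and $|s|\le2t/0.862<2.33t$.
In that case $|H(y)|\le2.41t\nu^2$, which proves \eqref{eq:C1}.

Suppose next that $\nu\ge3/4$. For $0\le u\le1$,
\[
|1-u(1-a/s)|=\frac{|(1-u)s+ua|}{|s|}\ge\frac t{|s|}\ge\frac1{10}.
\]
So $|\mu|\le5$, and \eqref{eq:tiny-near} gives
$\Re H(y)\le-0.68t\nu^2\le-0.38t$.

\medskip\noindent
\textbf{Step 2: the range $|s|\ge10t$.}
Now $5|a|\le|s|\le3.142$, $|a|\le0.1$ and $|\arg(s/a)|\le5\pi/6$.
In particular, $0<\log|s/a|-1\le\log(1.16/|a|)$. By \eqref{eq:model},
\[
|G(y)|\le\frac12\left|\log\frac sa-1\right|+\frac{|a|}{2|s|}
+\frac{(|s|+|a|)^2}{24|s|}
\le\frac12\sqrt{\log^2\frac{1.16}{|a|}+\frac{25\pi^2}{36}}+0.241.
\]
The product of $|a|$ and the last expression increases with $|a|$, and it is
less than $0.204$ at $|a|=0.1$. By \eqref{eq:tiny-S}, we obtain
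\[
|G(y)/S(a)|\le0.62\cdot0.204\,|a|\le0.253t.
\]
Next, $c/\Re\tilde s=|s|^2/(24t)$.
Hence \eqref{eq:error-far}, \eqref{eq:tiny-S} and \eqref{eq:tiny-gamma} give
\[
\Re\bigl(H(y)-\HH(y)\bigr)\le(0.039|s|^2+0.001)\,t.
\]
Finally, $\nu\ge1-2t/|s|>0$, so $\nu^2\ge1-4t/|s|$. Altogether,
\[
-\frac{\Re H(y)}t\ge0.746-\left(\frac{4t}{|s|}+0.039|s|^2\right).
\]
The expression in parentheses is convex in $|s|$. It is at most $0.41$ at
$|s|=10t$, and at most $0.45$ at $|s|=3.142$.
Thus $\Re H(y)\le-0.29t$. Together with Step~1, this proves \eqref{eq:C2}.
\end{proof}

\subsection{Estimates on the arc}

\begin{proposition}\label{prop:arc}
Let $n\ge1000$, $1/20\le t\le2$ and $b=\beta(t)$.
Then \eqref{eq:C1} and \eqref{eq:C2} hold for $-\pi\le y\le\pi$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:error} applies, by \eqref{eq:region-a} and \eqref{eq:arc}.
Step~1 proves \eqref{eq:C1}. Step~2 bounds the smooth approximation for
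$y\ge t/3$, and Step~3 transfers this bound to $H$.
Step~4 deals with $y\le t/3$.

\medskip\noindent
\textbf{Step 1: the size of $H$ near the saddle point.}
Let $nt\nu^2\le\pi/5$. Then $\nu<0.113$ and $t\nu<0.036$.
By \eqref{eq:near}, we have $|s|\le|a|/0.887<3$ and $\Re\tilde s>8.8$.
Also $|\mu-1/2|\le\nu/(3(1-\nu))$ and $|s-a|\le3\nu$, so
\[
\left|\frac\mu2-\frac s{24}\right|\le\frac{|6-a|}{24}+\frac\nu3.
\]
We have $\varepsilon(11.3,8.8)<0.028$.
Using \eqref{eq:Gmu}, \eqref{eq:error-near} and Lemma~\ref{lem:arc}, we get
\begin{align*}
|H(y)|&\le\left(\frac{|a|}{0.887}+\frac{|6-a|}{24|S(a)|}
+\frac{t^2\nu}{3\cdot0.39}+0.028t\right)\nu^2\\
&\le\left(\frac{2.12}{0.887}+0.031+0.028\right)t\nu^2\le\frac52\,t\nu^2.
\end{align*}

\medskip\noindent
\textbf{Step 2: the smooth approximation for $t/3\le y\le\pi$.}
One value of the argument of $e^{i\alpha}(12-s-a)/s^2$ is $\alpha-\varphi$,
where
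\[
\varphi=2\arctan\frac yt+\arctan\frac{y+b}{12-2t}.
\]
We have $\varphi\ge2\arctan(1/3)>\pi/6+1/40$.
If $t\le1$, then $\varphi<\pi+0.49$.
If $t\ge1$, then $\varphi<2\arctan\pi+0.61$.
In both cases $\varphi<7\pi/6$.
By \eqref{eq:arc}, it follows that $|\alpha-\varphi|<\pi/2$.

The interval $[t/3,\pi]$ contains $b$. By \eqref{eq:Gprime}, the function
$\Re(G(y)/S(a))$ increases on $[t/3,b]$ and decreases on $[b,\pi]$.
Since it vanishes at $b$, we conclude that
\begin{equation}\label{eq:curvature}
\Re\HH(y)\le-t\nu^2\qquad\text{for }t/3\le y\le\pi.
\end{equation}

\medskip\noindent
\textbf{Step 3: passing from $\HH$ to $H$ for $t/3\le y\le\pi$.}
Choose a row of the following table with $t'\le t\le t''$.
\begin{center}
\begin{tabular}{cccccccc}
\toprule
$t'$&$t''$&$v$&$\tau_0$&$\tau_1$&$\tau_2$&
$\varepsilon(\tau_0,\tau_1)<$&$\delta<$\\
\midrule
$0.05$&$0.2$&$0.78$ &$57$  &$2.75$&$0.19$&$0.140$&$0.398$\\
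$0.2$ &$0.4$&$0.675$&$32.4$&$3.42$&$0.79$&$0.136$&$0.403$\\
$0.4$ &$0.6$&$0.6$  &$23.9$&$3.82$&$1.57$&$0.138$&$0.312$\\
$0.6$ &$1.1$&$0.465$&$15.9$&$4.55$&$2.31$&$0.136$&$0.196$\\
$1.1$ &$2$  &$0.3$  &$11.3$&$5.53$&$3.91$&$0.139$&$0.077$\\
\bottomrule
\end{tabular}
\end{center}
The entries in each row satisfy
\[
\tau_0\le\tau_*(t''),\qquad \tau_1\le(1-v)^2\tau_0,\qquad
\tau_2\le\frac{4\pi^2t'}{t'^2+\pi^2}.
\]
The last two columns are obtained from \eqref{eq:f-upper}, with
\[
\delta=\frac1{0.39}\left(\frac{t''^2+\pi^2}{4\pi^2}
\min\left\{\tau_2f(\tau_2),\frac{3c}8\right\}+0.0006\,t''\right).
\]
In every row, $t'(v^2-\delta)>0.01$.

If $\nu\le v$, then $\Re\tilde a\ge\tau_0$ and $\Re\tilde s\ge\tau_1$, by
\eqref{eq:region-a} and \eqref{eq:near}.
So \eqref{eq:error-near} and \eqref{eq:curvature} give
$\Re H(y)\le-0.86t\nu^2$.

If $\nu\ge v$, we use \eqref{eq:error-far}. Here $\gamma=1/4$, and
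$\tau=\Re\tilde s\ge4\pi^2t/(t^2+\pi^2)\ge\tau_2$.
Since $\tau f(\tau)$ is decreasing and $1/|S(a)|\le t^2/0.39$, we obtain
$\Re(H(y)-\HH(y))\le\delta t$. By \eqref{eq:curvature},
\[
\Re H(y)\le-t(v^2-\delta)<-0.01.
\]
Thus \eqref{eq:C2} holds for $t/3\le y\le\pi$.

\medskip\noindent
\textbf{Step 4: the range $-\pi\le y\le t/3$.}
Let $g(y)=t\,\Re(e^{i\alpha}f(t+iy))$, so that
\[
\Re H(y)=\frac{g(y)-g(b)}{t|S(a)|}.
\]
By \eqref{eq:arc}, the bound $\Re H(y)\le-0.01$ will follow from
\begin{equation}\label{eq:goal}
g(y)+\frac{0.0055}t\le g(b).
\end{equation}
We bound the two sides separately. By \eqref{eq:arc},
\begin{equation}\label{eq:trig}
-0.53\le\cos\alpha\le-0.5,\qquad 0.85\le\sin\alpha\le0.87.
\end{equation}

For the left side, we use the second series in \eqref{eq:f}.
Its first term satisfies
\[
\frac1{e^s-1}+\frac1{e^t+1}=\frac{\cos(y/2)}{2\cosh(t/2)\sinh(s/2)}.
\]
The angle $\chi=\arg\sinh(s/2)$ lies in $[-\pi/2,\pi/6]$, because for
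$y>-\pi$ we have $\Re\sinh(s/2)>0$ and
\[
\tan\chi=\frac{\tan(y/2)}{\tanh(t/2)}\le\frac{\tan(t/6)}{\tanh(t/2)}
\le\frac{\tan(1/3)}{\tanh1}<\frac1{\sqrt3}.
\]
Hence $\cos(\alpha-\chi)\le0$, and
$\Re(e^{i\alpha}/(e^s-1))\le0.53/(e^t+1)$.
Applying Lemma~\ref{lem:circle} to the other terms, we get
\begin{equation}\label{eq:g-upper}
g(y)\le\frac{0.53\,t}{e^t+1}
+\sum_{m\ge2}\frac tm\cdot\frac{e^{mt}+\cos\alpha}{e^{2mt}-1}.
\end{equation}
By the same lemma, the sum is at most $3(c-1)/8<0.242$.
For $t\le1/2$, the left side of \eqref{eq:goal} is therefore bounded by the
convex function $0.265t+0.242+0.0055/t$, which is less than $0.386$ at
$t=1/20$ and at $t=1/2$.

For $t\ge1/2$, we use $t/(e^t+1)<0.28$. Since $e^{mt}\ge2$ for $m\ge2$, the
sum in \eqref{eq:g-upper} is at most
\[
\sum_{m\ge2}\frac{te^{-mt}}m=-t\log(1-e^{-t})-te^{-t}.
\]
Each term decreases for $t\ge1/2$. The sum is less than $0.164$ at $t=1/2$
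and less than $0.064$ at $t=5/4$. We have shown that
\begin{equation}\label{eq:left}
g(y)+\frac{0.0055}t<
\begin{cases}
0.386,&1/20\le t\le1/2,\\
0.324,&1/2\le t\le5/4,\\
0.218,&5/4\le t\le2.
\end{cases}
\end{equation}

For the right side of \eqref{eq:goal}, take $\kappa=4/3$ on the first of
these three intervals and $\kappa=1$ on the other two.
Step~3 gives $\Re H(\kappa t)\le0$, so $g(b)\ge g(\kappa t)$.
At $y=\kappa t$ we have $t|f(\tilde s)|\le2f(\pi^2)<0.001$.
Hence \eqref{eq:modular} yields
\begin{equation}\label{eq:right}
g(b)\ge U(t):=X(t)\cos\alpha+Y(t)\sin\alpha-0.001,
\end{equation}
where
\[
X(t)=\frac c{1+\kappa^2}-\frac t2\log\frac{2\pi}{t\sqrt{1+\kappa^2}}
-\frac{t^2}{24},
\qquad
Y(t)=\frac{c\kappa}{1+\kappa^2}-\frac t2\arctan\kappa+\frac{\kappa t^2}{24}.
\]
Now regard $\alpha$ as any fixed number satisfying \eqref{eq:trig}.
On each of the three intervals,
\[
U''(t)\le-\frac12\left(\frac1{2t}-\frac1{12}\right)+\frac{0.87\kappa}{12}<0.
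\]
So $U$ takes its minimum at an endpoint, where we have the following bounds.
\begin{center}
\begin{tabular}{cccccc}
\toprule
$(\kappa,t)$&$(\frac43,\frac1{20})$&$(\frac43,\frac12)$&$(1,\frac12)$&
$(1,\frac54)$&$(1,2)$\\
\midrule
$X(t)<$&$0.485$&$0.077$&$0.266$&$-0.035$&$-0.142$\\
$Y(t)>$&$0.766$&$0.571$&$0.636$&$0.396$&$0.203$\\
$U(t)>$&$0.39$&$0.44$&$0.39$&$0.35$&$0.24$\\
\bottomrule
\end{tabular}
\end{center}
By \eqref{eq:right}, the value $g(b)$ exceeds $0.39$, $0.35$ and $0.24$ on
the three intervals, respectively. Comparison with \eqref{eq:left} proves
\eqref{eq:goal}, and hence \eqref{eq:C2}.
\end{proof}

\subsection{Positivity of $\Re I_n(a)$ for $t_n\le t\le2$}

\begin{theorem}\label{thm:small}
If $n\ge1000$, $t_n\le t\le2$ and $|b|\le\beta(t)$, then $\Re I_n(a)>0$.
\end{theorem}

\begin{proof}
Let $\Omega$ be the compact set of all such points $a$.
By Lemma~\ref{lem:region} and \eqref{eq:I}, the function $\Re I_n(a)$ is
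harmonic near $\Omega$ and invariant under conjugation.
It is positive on the side $t=t_n$ and on the arcs $b=\pm\beta(t)$, by
Propositions~\ref{prop:tiny} and~\ref{prop:arc} and
Lemma~\ref{lem:criterion}.
It is positive on the side $t=2$ by Theorem~\ref{thm:large}, because
$\beta(2)<2\pi/3$. By the minimum principle, it is positive on $\Omega$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

It remains to show that every $x$ in \eqref{eq:region} has a saddle point
covered by Section~\ref{sec:large} or Section~\ref{sec:small}.
We use the Poincar\'e--Miranda theorem~\cite{Kulpa} in the following form.
Let $F_1,F_2$ be continuous real functions on a closed square.
Suppose that $F_1\ge0$ on the left side and $F_1\le0$ on the right side, and
that $F_2\le0$ on the bottom and $F_2\ge0$ on the top.
Then $F_1$ and $F_2$ have a common zero.

\begin{proof}[Proof of Theorem~\ref{thm:zerofree}]
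Since $P_n$ has real coefficients, we may assume that $0\le\arg x\le2\pi/3$.

\medskip\noindent
\textbf{Step 1: existence of a saddle point.}
Let $D=D_1\cup D_2$, where
\[
D_1=\{t+ib:0<t\le2,\ 0\le b\le\beta(t)\},\qquad
D_2=\{t+ib:t\ge2,\ 0\le b\le2\pi/3\}.
\]
Define $\alpha(a)$ by \eqref{eq:alpha} on $D_1$, and by
$\alpha(a)=b-\arg(S(a)/q)$ on $D_2$, where $q=e^{-a}$.
By \eqref{eq:series}, we have $\Re(S(a)/q)>0$ on $D_2$.
Thus both formulas are continuous, satisfy $S(a)=|S(a)|e^{-i\alpha(a)}$, and
vanish on the real axis. Hence they agree on $D_1\cap D_2$.

We claim that $\alpha(a)>2\pi/3$ on the upper boundary of $D$, which has
three pieces. On the arc $b=\beta(t)$, this is \eqref{eq:arc}.
On the segment $t=2$, $\beta(2)\le b\le2\pi/3$, it follows from the value at
the lower endpoint, since $\partial\alpha/\partial b=\Re L>0$.
On the half-line $b=2\pi/3$, it follows from \eqref{eq:series}, which gives
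$\Im(S(a)/q)\le(0.7-3\sqrt3/2)r<0$.

Uniformly in $D$, we have $|S(a)|\to\infty$ as $t\to0$, by
Lemma~\ref{lem:region}, and $|S(a)|\to0$ as $t\to\infty$.
For large $M$, the set $D\cap\{1/M\le t\le M\}$ is homeomorphic to a square,
with its two vertical ends, its upper boundary and its real segment as the
four sides. Apply the Poincar\'e--Miranda theorem to
\[
F_1=|S(a)|-\frac n{|x|},\qquad F_2=\alpha(a)-\arg x.
\]
We obtain a point $a\in D$ with $x=n/S(a)$.

\medskip\noindent
\textbf{Step 2: the saddle point satisfies $t\ge t_n$.}
Suppose that $t<t_n$. Then $|a|\le2t<1/15$, and \eqref{eq:region-N} gives
$|N(a)-4\pi^2|<0.82$. Hence
\[
x=\frac{24na^2}{N(a)}=\frac{na^2}c(1+\theta)
\qquad\text{with }|\theta|<0.022.
\]
Since $|a|^2+\Re(a^2)=2t^2$, it follows that
\[
|x|+\Re x\le\frac nc\bigl(2t^2+0.044|a|^2\bigr)
\le\frac{2.176\,nt_n^2}c<\frac{31(\log n)^2}n.
\]
This contradicts \eqref{eq:region}. So $t\ge t_n$, and
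Theorem~\ref{thm:large} or Theorem~\ref{thm:small} gives $\Re I_n(a)>0$.
By \eqref{eq:I}, we have $P_n(x)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\ge1000$. We have $Q_n(0)>0$.
Suppose that $z\ne0$ and $0\le\arg z\le2\pi/3$, and put $x=1+z$.
Then $0\le\arg x\le2\pi/3$, and
\[
|x|+\Re x\ge\Re\bigl((1+e^{-\pi i/3})x\bigr)
=\frac32+\sqrt3\,\Re\bigl(e^{-\pi i/6}z\bigr)
\ge\frac32>\frac{31(\log n)^2}n.
\]
By \eqref{eq:NO} and Theorem~\ref{thm:zerofree}, we get $Q_n(z)\ne0$.
Taking conjugates, we see that all zeros of $Q_n(z)$ satisfy
$|\arg(-z)|<\pi/3$.

Up to a positive constant, $Q_n(z)$ is therefore a product of factors
\[
z+\rho\qquad\text{and}\qquad z^2+2\rho z\cos\varphi+\rho^2,
\qquad\text{with }\rho>0\text{ and }0<\varphi<\pi/3.
\]
Each factor has positive coefficients and is strictly log-concave.
This property passes to products. Indeed, let $(a_i)$ and $(b_i)$ be the
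coefficients of two such polynomials, extended by zeros, and let $(c_k)$ be
the coefficients of their product. The Cauchy--Binet formula gives
\[
c_k^2-c_{k-1}c_{k+1}=\sum_{i\le j}(a_ia_j-a_{i-1}a_{j+1})
(b_{k-i}b_{k-j}-b_{k-i+1}b_{k-j-1}).
\]
Every term is nonnegative, and a term with $i=j$ and $a_ib_{k-i}>0$ is
positive. This proves \eqref{eq:strict} for $n\ge1000$.
For $n<1000$, it follows from \eqref{eq:finite}, because the binomial
coefficients are strictly log-concave.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:right}]
Let $n\ge1000$ and $r_n=31(\log n)^2/n$.
By Theorem~\ref{thm:zerofree}, every zero of $P_n(x)$ with $\Re x\ge0$
satisfies $|x|<r_n$.

For $X>0$, we have
$P_n(X)\le\inf_{t>0}e^{Xf(t)+nt}\le e^{2\sqrt{cnX}}$, since $f(t)\le c/t$.
The polynomial $P_n(x)/x$ has nonnegative coefficients and constant term
$\sigma(n)/n\ge1$. By Jensen's formula on the circle $|x|=er_n$, the number
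of its zeros in $|x|\le r_n$ is at most
\[
\log\frac{P_n(er_n)}{er_n}\le\bigl(2\sqrt{31ec}+1\bigr)\log n<25\log n.
\]

By \cite[Section~3]{CHNST}, the polynomial $P_n(x)$ has a zero with positive
real part for infinitely many $n$. These zeros are nonzero and $r_n\to0$, so
infinitely many of them are distinct. Only finitely many $n$ contribute such
zeros outside a given disc about the origin, which gives the last assertion.
\end{proof}

\end{document}
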